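\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Quasiconvergence of nonoscillatory solutions of parabolic equations
on the real line: a proof by winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pauthier and Pol\'a\v{c}ik proved that a bounded solution of
$u_t=u_{xx}+f(u)$ on the real line is quasiconvergent if it has finitely
many critical points at some time and the zeros of $f$ are nondegenerate.
Quasiconvergence means that every locally uniform limit point of
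$u(\cdot,t)$ as $t\to\infty$ is a steady state. We give a short proof of a
stronger theorem: $f$ may be any locally Lipschitz function, and it is
enough that, for each unstable equilibrium $\beta$ of $\dot\xi=f(\xi)$, the
function $u(\cdot,t)-\beta$ has finitely many zeros at some time. The proof
counts the zeros of one complex-valued function by means of its winding
number. From parabolic theory it needs only standard regularity estimates
and the classical properties of the zero number.
\end{abstract}

\noindent\emph{Key words}: parabolic equations on $\R$, quasiconvergence,
entire solutions, zero number, winding number

{\footnotesize\tableofcontents}

\section{Introduction and main results}

The subject of this paper is the Cauchy problem
\begin{align}
 u_t&=u_{xx}+f(u), && x\in\R,\ t>0, \label{eq:pde}\\
 u(x,0)&=u_0(x), && x\in\R, \label{eq:ic}
\end{align}
with $f:\R\to\R$ locally Lipschitz and $u_0$ bounded and continuous. A
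\emph{bounded solution} will mean a classical solution that is defined and
bounded on $\R\times[0,\infty)$. Its behavior on bounded intervals at large
times is recorded by the set
\[
 \omega(u):=\{\varphi:\ u(\cdot,t_n)\to\varphi
 \text{ locally uniformly for some }t_n\to\infty\}.
\]
One calls $u$ \emph{quasiconvergent} when every element of $\omega(u)$ is a
steady state of \eqref{eq:pde}.

Gallay and Slijep\v{c}evi\'c \cite{GS} showed that $\omega(u)$ always
contains a steady state. It may contain other functions too, even if $u_0$
has limits $\theta^\pm$ at $\pm\infty$, as Pol\'a\v{c}ik's examples
\cite{P1,P2} demonstrate. Quasiconvergence does hold for nonnegative data
vanishing at infinity when $f(0)=0$ \cite{MP}, and for front-like data
\cite{P3}.

General data with limits $\theta^\pm$ were studied by Pauthier and
Pol\'a\v{c}ik in three papers. The first \cite{PP1} establishes
quasiconvergence for $\theta^-\ne\theta^+$. The other two treat
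$\theta^-=\theta^+=\theta_0$ under the hypothesis
\begin{description}
\item[(ND)] Near each of its zeros, $f$ is $C^1$ with nonvanishing
derivative.
\end{description}
By \cite{PP2}, bounded solutions are then quasiconvergent unless
$f(\theta_0)=0<f'(\theta_0)$. The main theorem of the third paper
\cite[Theorem 1.1]{PP3} says that they are quasiconvergent in this last case
as well, provided that
\begin{description}
\item[(NC)] For some $t>0$, the set of critical points of $u(\cdot,t)$ is
finite.
\end{description}
Its proof classifies, case by case, the entire solutions that may lie in
$\omega(u)$. That classification begins in \cite{PP2}, is completed in
\cite{PP3}, and draws on convergence theorems for fronts and threshold
solutions. A chain recurrence argument then excludes the nonstationary
entire solutions.

We give a direct proof that needs none of these steps. It does not use (ND)
or the limits of $u_0$, and it works under the following condition, which is
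weaker than (NC). Here ``unstable'' means not stable in the sense of
Lyapunov.
\begin{description}
\item[(NZ)] For every unstable equilibrium $\beta$ of $\dot\xi=f(\xi)$ there
is $t>0$ such that the set of zeros of $u(\cdot,t)-\beta$ is finite
(possibly empty).
\end{description}

\begin{theorem}\label{thm:main}
Let $f$ be locally Lipschitz. Every bounded solution of \eqref{eq:pde},
\eqref{eq:ic} satisfying {\rm (NZ)} is quasiconvergent.
\end{theorem}

Case (i) of the next corollary contains Theorem 1.1 and Corollary 1.2 of
\cite{PP3}.

\begin{corollary}\label{co:main}
Let $f$ be locally Lipschitz. A bounded solution $u$ of \eqref{eq:pde},
\eqref{eq:ic} is quasiconvergent in each of the following cases:
\begin{itemize}
\item[\rm (i)] {\rm (NC)} holds;
\item[\rm (ii)] $u_0(\pm\infty)=\theta_0$, $f(\theta_0)=0$, and
$u(\cdot,t)-\theta_0$ has finitely many zeros for some $t>0$;
\item[\rm (iii)] the limits $u_0(\pm\infty)$ exist, and neither is an
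unstable equilibrium of $\dot\xi=f(\xi)$.
\end{itemize}
\end{corollary}

\begin{proof}
We verify (NZ). In case (i), Rolle's theorem shows that $u(\cdot,t)$, with
$t$ as in (NC), takes each value only finitely many times.

In cases (ii) and (iii), it is enough to consider a zero $\beta$ of $f$
different from $u_0(\pm\infty)$. By Duhamel's formula, $u(\cdot,t)$ differs
by $O(t)$, uniformly in $x$, from the solution of the heat equation with
datum $u_0$. The latter has the same limits at $\pm\infty$ as $u_0$. So for
small $t>0$ the zeros of $u(\cdot,t)-\beta$ form a compact set. They are
isolated by Lemma \ref{le:zero}(i) below, and hence finite in number.
\end{proof}

\begin{remark}
Case (ii) answers the second question in \cite[Remark 1.3(ii)]{PP3}. Case
(iii) removes (ND) from \cite[Theorem 1.1]{PP2}, as the authors of that
paper expected to be possible. We do not recover the classification of
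entire solutions in \cite{PP2,PP3}. Nor do we recover the theorem of
\cite{PP1} when one of the two distinct limits is an unstable equilibrium
that $u(\cdot,t)$ crosses infinitely often for all $t$.
\end{remark}

The proof starts from an idea of \cite{MP,P3,PP1}: it suffices to show that
no limit profile of $u$ is tangent to a nonconstant periodic steady state
$\psi$. This is routine if $u-\psi$ has finitely many zeros, since every
tangency lowers their number. The difficulty in \cite{PP3} is that $u-\psi$
has infinitely many zeros whenever $\psi$ oscillates about $\theta_0$.

To get around this, take $\theta_0=0$ and consider a continuous branch of
\[
 Z=\log\frac{u_x+iu}{\psi'+i\psi}.
\]
Tangencies of $u$ and $\psi$ are the points where $Z\in2\pi i\Z$, and we
count only those where $Z=0$. As $x$ runs through $\R$, the numerator turns
about the origin a bounded number of times, whereas the denominator turns
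without end. Thus $\im Z$ has a fixed sign on each of two lines $x=\pm R$,
for all large $t$. All zeros of $Z$ have positive index, so a winding number
bounds how many of them lie between these lines.

Several of the ingredients are known. Counting the zeros of $v$ through the
argument of $v_x+iv$ goes back to Pr\"ufer \cite{Pr}. The positivity of the
index (Lemma \ref{le:index}) restates the dropping property of the zero
number \cite{An,Ch}. It is close to the balance law for zeros in a
space-time rectangle used by Slijep\v{c}evi\'c \cite{Sl}, and the
persistence of multiple zeros that it implies is a lemma of Du and Matano
\cite[Lemma 2.6]{DM}. The step that appears to be new is the use of one
branch of the logarithm to localize the count.

Section \ref{sec:traj} reduces Theorem \ref{thm:main} to a proposition on
entire solutions. Section \ref{sec:prelim} collects what we need about the
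zero number and the winding number, and Section \ref{sec:entire} proves the
proposition.

As in \cite{PP1,PP2,PP3}, we normalize $f$ at infinity:
\begin{description}
\item[(MF)] $f(s)=s/2$ for all sufficiently large $|s|$.
\end{description}
This is achieved by changing $f(s)$ only for $|s|>1+\sup|u|$. Such a change
affects neither the conclusion of Theorem \ref{thm:main} nor (NZ), because
$u-\beta$ has no zeros when $|\beta|>\sup|u|$.

\section{Spatial trajectories and periodic orbits}\label{sec:traj}

For a real function $v$ of $x$, or of $(x,t)$, put
\[
 Jv:=v_x+iv.
\]
Up to an exchange of the coordinates, the curve $x\mapsto Jv(x,t)$ is the
spatial trajectory of $v(\cdot,t)$ in the sense of \cite{P3,PP3}. Note that
$Jv(x,t)=0$ exactly when $x$ is a multiple zero of $v(\cdot,t)$. An
\emph{entire solution} is a classical solution of \eqref{eq:pde} on all of
$\R^2$.

\subsection{Periodic steady states}

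Steady states solve $\psi''+f(\psi)=0$. This equation conserves
$H(\psi,\psi')$, where
\[
 H(a,b):=\frac{b^2}{2}+F(a),\qquad F(a):=\int_0^a f(s)\,ds.
\]

\begin{lemma}\label{le:periodic}
Assume {\rm (MF)}, and let $U$ be an entire solution with $U_t\not\equiv0$.
Then there are a periodic steady state $\psi$ and an unstable equilibrium
$\beta$ of $\dot\xi=f(\xi)$ such that $\min\psi<\beta<\max\psi$ and
$J(U-\psi)$ vanishes at some point.
\end{lemma}

\begin{proof}
The continuous function $E:=H(U,U_x)$ is not constant. Otherwise, on an open
set where $U_t\ne0$, the identity $E_x=U_xU_t$ would give $U_x\equiv0$. On
that set we would then have $U_t=f(U)$ and $E=F(U)$, so that
$E_t=U_t^2\ne0$, a contradiction.

The range of $E$ therefore contains an interval. The critical values of the
$C^1$ function $F$ form a null set, by Sard's theorem in one variable. So we
can pick $(x_0,t_0)$ such that $h:=E(x_0,t_0)$ is not a critical value of
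$F$. The level set $\{H=h\}$ is compact by (MF), and $\nabla H\neq0$ on it.
Its components are thus closed curves free of equilibria, that is,
nonstationary periodic orbits. Hence the steady state $\psi$ with
$J\psi(x_0)=JU(x_0,t_0)$ is periodic and nonconstant.

Let $p:=\min\psi$ and $q:=\max\psi$. The equation for $\psi$ gives
$f(p)\le0\le f(q)$, and both inequalities are strict since $F(p)=F(q)=h$.
Let $\beta$ be the largest zero of $f$ in $(p,q)$. Then $f>0$ on
$(\beta,q]$, so $\beta$ is unstable.
\end{proof}

\subsection{The key result on entire solutions}

Let $u$ be a bounded solution. By the standard interior estimates, $u$,
$u_x$, $u_{xx}$ and $u_t$ are bounded and uniformly H\"older continuous on
$\R\times[1,\infty)$. Any sequence $t_n\to\infty$ thus has a subsequence
along which
\begin{equation}\label{eq:limit}
 Ju(\cdot,\cdot+t_n)\to JU\quad\text{locally uniformly on }\R^2,
\end{equation}
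where $U$ is a bounded entire solution. We call each such $U$ an
\emph{entire solution in $\omega(u)$}. Every element of $\omega(u)$ equals
$U(\cdot,0)$ for one of them.

\begin{proposition}\label{prop:key}
Let $u$ be a bounded solution, $\psi$ a periodic steady state, and $\beta$ a
zero of $f$ with $\min\psi<\beta<\max\psi$. Suppose that $u(\cdot,t)-\beta$
has finitely many zeros for some $t>0$. Then, for every entire solution $U$
in $\omega(u)$, the function $J(U-\psi)$ vanishes nowhere in $\R^2$.
\end{proposition}

Under (NZ), Lemma \ref{le:periodic} and Proposition \ref{prop:key} together
force $U_t\equiv0$ for every entire solution $U$ in $\omega(u)$. This is
Theorem \ref{thm:main}, so only the proposition remains to be proved.

\section{Preliminaries}\label{sec:prelim}

\subsection{Zero number}

The difference of two bounded solutions of \eqref{eq:pde}, entire or not,
satisfies a linear equation
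\begin{equation}\label{eq:lin}
 w_t=w_{xx}+c(x,t)w,\qquad x\in\R,\ t\in I,
\end{equation}
where $I$ is an open interval and $c$ is bounded and measurable. Write
$z_{(a,b)}(v)$ for the number of zeros of $v$ in $(a,b)$, counted without
multiplicity. We use the Sturmian theorem of Angenent \cite{An} and Chen
\cite{Ch} in its usual form.

\begin{lemma}\label{le:zero}
Let $w\not\equiv0$ be a bounded solution of \eqref{eq:lin}.
\begin{itemize}
\item[\rm (i)] For every $t\in I$, the zero set of $w(\cdot,t)$ is discrete.
\item[\rm (ii)] Let $-\infty\le a<b\le\infty$, and let $I'\subset I$ be an
open interval such that $w(\cdot,t)$ is nonzero at the finite endpoints of
$(a,b)$ for all $t\in I'$. Then $N(t):=z_{(a,b)}(w(\cdot,t))$ is
nonincreasing on $I'$. If $t_0\in I'$, $N(t_0)<\infty$, and $w(\cdot,t_0)$
has a multiple zero in $(a,b)$, then $N(t')>N(t'')$ for all $t'<t_0<t''$
in~$I'$.
\end{itemize}
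\end{lemma}

\subsection{Winding number}

Let $G$ be a continuous complex-valued function of $(x,t)$. If $G\ne0$ on a
path $\Gamma$, let $\Delta_\Gamma G$ be the increment of a continuous
argument of $G$ along $\Gamma$. For a rectangle $Q=[a,b]\times[s_1,s_2]$
with $G\ne0$ on $\partial Q$, the \emph{winding number} is the integer
\[
 \deg(G,Q):=\frac1{2\pi}\,\Delta_{\partial Q}G.
\]
Here $\partial Q$ is oriented so that $x$ increases along the side $t=s_1$.
The \emph{index} of an isolated zero of $G$ is the winding number for a
small rectangle around it. We need three elementary facts.
\begin{description}
\item[(W1)] If $G$ has finitely many zeros in $Q$, and none on $\partial Q$,
then $\deg(G,Q)$ is the sum of their indices.
\item[(W2)] If $G\ne0$ on $\Gamma$ and $G_n\to G$ uniformly on $\Gamma$,
then $G_n\ne0$ on $\Gamma$ for large $n$ and
$\Delta_\Gamma G_n\to\Delta_\Gamma G$. Consequently, if continuous functions
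$G_n$ converge to $G$ uniformly near a zero of nonzero index, then any
neighborhood of that zero contains a zero of $G_n$ for all large $n$.
\item[(W3)] The index of a zero is unchanged if $G$ is multiplied by a
continuous function that does not vanish at that point.
\end{description}

Next, let $v$ be a real $C^1$ function on an interval with only simple
zeros, and let $\alpha$ be a continuous argument of $Jv$. Then:
\begin{description}
\item[(P)] $\alpha(x)\in\pi\Z$ if and only if $v(x)=0$. At every such point,
$\alpha$ crosses that multiple of $\pi$ upward as $x$ increases.
\end{description}
Indeed, near a zero $x_0$ of $v$, the quotient $\tan\alpha=v/v'$ has the
sign of $x-x_0$.

\begin{lemma}\label{le:index}
If $w\not\equiv0$ is a bounded solution of \eqref{eq:lin}, then every zero
of $Jw$ in $\R\times I$ is isolated and has positive index.
\end{lemma}

\begin{proof}
Let $Jw(x_0,t_0)=0$. By Lemma \ref{le:zero}(i), there are $a<x_0<b$ such
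that $x_0$ is the only zero of $w(\cdot,t_0)$ in $[a,b]$. For $t$ near $t_0$
we have $w(a,t)w(b,t)\ne0$, so $N(t):=z_{(a,b)}(w(\cdot,t))$ is finite and
nonincreasing. It drops at each time when there is a multiple zero in
$(a,b)$, so only finitely many such times lie near $t_0$. Hence, for small
$\delta>0$, the point $(x_0,t_0)$ is the only zero of $Jw$ in
$Q:=[a,b]\times[t_0-\delta,t_0+\delta]$.

Follow a continuous argument of $Jw$ once around $\partial Q$, starting at a
corner. It avoids $\pi\Z$ on the sides $x=a$ and $x=b$. By (P), it crosses
$\pi\Z$ upward $N(t_0-\delta)$ times on the bottom side, and downward
$N(t_0+\delta)$ times on the top side, where $x$ decreases. Its total
increment is $2\pi\deg(Jw,Q)$, so the net number of crossings is
$2\deg(Jw,Q)$. By Lemma \ref{le:zero}(ii),
\[
 2\deg(Jw,Q)=N(t_0-\delta)-N(t_0+\delta)>0. \qedhere
\]
\end{proof}

\section{Entire solutions in $\omega(u)$}\label{sec:entire}

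In this section $u$, $\psi$ and $\beta$ are as in Proposition
\ref{prop:key}; condition (MF) plays no role. Subtracting $\beta$ from $u$
and $\psi$, and translating $f$ accordingly, we assume that $\beta=0$. Then
$f(0)=0$, so every bounded solution of \eqref{eq:pde} itself solves an
equation of the form \eqref{eq:lin}.

\begin{lemma}\label{le:arg}
The functions $Ju$ and $J\psi$ have the following properties.
\begin{itemize}
\item[\rm (i)] There is $T>0$ such that $Ju$ has no zeros in
$D:=\R\times(T,\infty)$ and has a bounded continuous argument $\alpha$ on
$D$.
\item[\rm (ii)] $J\psi$ has no zeros, and any continuous argument $\sigma$
of $J\psi$ satisfies $\sigma(x)\to\pm\infty$ as $x\to\pm\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By hypothesis and Lemma \ref{le:zero}(ii), there are $T$ and $k$ such
that, for all $t>T$, the function $u(\cdot,t)$ has exactly $k$ zeros, all of
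them simple. Thus $Ju\ne0$ on the simply connected set $D$, and it has a
continuous argument $\alpha$ there. If $k=0$, then $\alpha$ omits $\pi\Z$
and is therefore bounded.

Let $k\ge1$. For each $t>T$, the range of $\alpha(\cdot,t)$ is an interval
containing at most $k$ multiples of $\pi$, so its length is at most
$(k+1)\pi$. The smallest zero $\eta(t)$ of $u(\cdot,t)$ is continuous in
$t$, because the $k$ simple zeros continue to nearby times by the implicit
function theorem and there are no others. Hence $\alpha(\eta(t),t)$ is
continuous with values in $\pi\Z$, and so equals a constant $\alpha_0$. It
follows that $|\alpha-\alpha_0|\le(k+1)\pi$ on $D$.

(ii) Since $f(0)=0$ and $\psi\not\equiv0$, uniqueness for the equation
$\psi''+f(\psi)=0$ gives $J\psi\ne0$. Being periodic and sign-changing,
$\psi$ has a discrete zero set that is unbounded in both directions. By (P),
$\sigma$ increases by $\pi$ from each zero to the next, and meanwhile stays
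between its values at those two zeros.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $U$ and $t_n$ be as in \eqref{eq:limit}, with $T<t_1<t_2<\cdots$.
Suppose that $J(U-\psi)$ vanishes somewhere. After a translation in $x$ and
a shift of the sequence $t_n$, we may assume that $JU(0,0)=J\psi(0)$.

In particular, $U\not\equiv0$. It follows that $JU$ has no zeros: otherwise
Lemma \ref{le:index}, (W2) and \eqref{eq:limit} would produce zeros of $Ju$
in $D$. Also, $u\not\equiv\psi$ on $D$ and $U\not\equiv\psi$, because $\psi$
changes sign infinitely often, while the number of zeros of $u(\cdot,t)$ is
bounded for $t>T$.

\medskip
\noindent\emph{Step 1: choice of the logarithms.}
With $\alpha$ and $\sigma$ from Lemma \ref{le:arg}, define
\[
 Z:=\ln\frac{|Ju|}{|J\psi|}+i(\alpha-\sigma)\quad\text{on }D,
 \qquad Z_n(x,t):=Z(x,t+t_n).
\]
Thus $e^Z=Ju/J\psi$. Let $W$ be the continuous function on $\R^2$ with
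$e^W=JU/J\psi$ and $W(0,0)=0$.

We have $e^{Z_n(0,0)}\to1$, and $\im Z_n(0,0)$ is bounded because $\alpha$
is. Along a subsequence, therefore, $Z_n(0,0)\to2\pi im$ for some integer
$m$. Replacing $\alpha$ by $\alpha-2\pi m$, we arrange that $Z_n(0,0)\to0$.
Then
\begin{equation}\label{eq:ZW}
 Z_n\to W\quad\text{locally uniformly on }\R^2.
\end{equation}
To see this, fix a compact rectangle $K$ containing the origin. By
\eqref{eq:limit}, $e^{Z_n-W}\to1$ uniformly on $K$, so the distance from
$Z_n-W$ to $2\pi i\Z$ tends to zero uniformly on $K$. As $K$ is connected,
for large $n$ the nearest point of $2\pi i\Z$ is the same throughout $K$.
Evaluating at the origin shows that this point is $0$.

\medskip
\noindent\emph{Step 2: the zeros of $Z$ and $W$ are isolated and have
positive index.}
Write $e^\zeta-1=g(\zeta)\zeta$, where $g$ is continuous and $g(0)=1$. Then
\[
 J(u-\psi)=(J\psi)\,g(Z)\,Z,\qquad J(U-\psi)=(J\psi)\,g(W)\,W.
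\]
The factor $(J\psi)g(Z)$ is nonzero near any zero of $Z$, and likewise for
$W$. The claim now follows from (W3) and Lemma \ref{le:index}, applied to
$u-\psi$ and to $U-\psi$.

\medskip
\noindent\emph{Step 3: counting the zeros of $Z$.}
Since $\alpha$ is bounded and $\sigma(\pm\infty)=\pm\infty$, there is $R>1$
such that
\begin{equation}\label{eq:sides}
 \im Z(-R,t)>0>\im Z(R,t)\qquad(t>T).
\end{equation}
By Step 2, $W$ has finitely many zeros in $[-R,R]\times[0,1]$, so we can fix
$s\in[0,1]$ with $W\ne0$ on $[-R,R]\times\{s\}$. Let
$\Gamma_n:=[-R,R]\times\{t_n+s\}$. By \eqref{eq:ZW} and (W2), after
discarding finitely many terms of the sequence, we have
\[
 Z\ne0\ \text{ on }\Gamma_n,\qquad |\Delta_{\Gamma_n}Z|\le C
 \qquad(n\ge1),
\]
with $C$ independent of $n$.

For $n\ge2$, consider the rectangle $Q_n:=[-R,R]\times[t_1+s,t_n+s]$. On
each of its sides $x=\pm R$, the values of $Z$ stay in an open half-plane by
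\eqref{eq:sides}, so the argument of $Z$ changes by less than $\pi$. Its
other two sides are $\Gamma_1$ and $\Gamma_n$. Step 2 and (W1) therefore
give
\[
 \#\{(x,t)\in Q_n: Z(x,t)=0\}\le\deg(Z,Q_n)\le\frac{2C+2\pi}{2\pi}.
\]
Letting $n\to\infty$, we find that $Z$ has only finitely many zeros in
$[-R,R]\times[t_1+s,\infty)$.

On the other hand, the origin is a zero of $W$ of positive index. By
\eqref{eq:ZW} and (W2), $Z$ has a zero in $(-1,1)\times(t_n-1,t_n+1)$ for
every large $n$. Since $t_n\to\infty$, this is a contradiction. Proposition
\ref{prop:key} is proved, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
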